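# The hyperkähler potential of a square-zero orbit: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobak and Swann proved that, on an orbit of square-zero matrices in a classical Lie algebra, the canonical hyperkähler metric has hyperkähler potential equal to twice the trace norm. We prove this with one matrix identity and one second derivative along a geodesic. A second, independent proof uses no quotient construction and determines the potential from two inequalities. We also give a closed formula for all orbits of Jordan type $(3,2^{2k},1^\ell)$ in $\mathfrak{so}(n,\mathbb C)$.

## 1. The theorem

Let $\mathfrak g$ be a special linear, orthogonal or symplectic Lie algebra of complex $n\times n$ matrices, in its standard form, which is closed under $X\mapsto X^*$. Let $G$ be the corresponding compact group. Write
$$|X|=(X^*X)^{1/2},\qquad \|X\|_1=\operatorname{Tr}|X|.$$

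On a hyperkähler manifold with metric $g$ and parallel complex structures $I,J,K$, put $\omega_L(u,v)=g(u,Lv)$. As in [KS], a function $\rho$ is a *hyperkähler potential* if $\omega_L=-\frac12\,dLd\rho$, that is, if
$$d(d\rho\circ L)=2\omega_L\qquad\text{for }L=I,J,K.\tag{1}$$

**Theorem 1** ([KS, Theorem 3.1]). *Let $\mathcal O\subset\mathfrak g$ be the adjoint orbit of a non-zero matrix whose square is zero. Then*
$$\rho(X)=2\|X\|_1=2\sum_i k_i\,\mu_i^{1/2}$$
*is a hyperkähler potential for the canonical metric on $\mathcal O$. Here the $\mu_i$ are the distinct eigenvalues of $X^*X$, and the $k_i$ are their multiplicities.*

### The canonical metric

We recall its definition from [KS96]. Let $k$ be the rank of the matrices in $\mathcal O$. Let $W$ be the vector space of pairs $w=(\alpha,\beta)$ of linear maps $\alpha:\mathbb C^k\to\mathbb C^n$ and $\beta:\mathbb C^n\to\mathbb C^k$.

In the orthogonal and symplectic cases we also impose the linear condition $\beta=\alpha^\dagger$. Here $\dagger$ is the adjoint for the bilinear form on $\mathbb C^n$ and a standard form of the opposite symmetry on $\mathbb C^k$.

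The space $W$ is flat hyperkähler, with $I=i$, $J(\alpha,\beta)=(-\beta^*,\alpha^*)$ and
$$\tfrac12\langle w,w\rangle=\operatorname{Tr}(\alpha^*\alpha+\beta\beta^*).$$
The scale is chosen so that the right-hand side is the flat potential, as in [KS]. Put
$$Z=\{(\alpha,\beta)\in W:\ \beta\alpha=0,\ \ \alpha^*\alpha=\beta\beta^*,\ \ \alpha\beta\in\mathcal O\},\qquad \psi(\alpha,\beta)=\alpha\beta .$$
The map $\psi$ identifies $\mathcal O$ with the quotient of the manifold $Z$ by $U(k)$, $Sp(k/2)$ or $O(k)$ respectively. This is a hyperkähler quotient [HKLR]. The *canonical metric* $g$ is by definition the one for which $\psi:Z\to\mathcal O$ is a Riemannian submersion.

## 2. Previous work and what is new

Biquard and Gauduchon [BG] obtained $\rho$ as a Kähler potential for one complex structure, by taking a limit of semisimple orbits. Eto et al. [E] derive Kähler potentials of this form by superfield calculations, treating the unitary case separately from the other two. For orbits of cohomogeneity two and three, potentials have also been found by solving the differential equations for the metric [KS2, V].

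The simplest complete proof of Theorem 1 that we know of is the one in [KS]. It has two parts.

1. A descent theorem for potentials [KS, Theorem 2.1], refining [Sw, BGM]. It uses the infinitesimal $Sp(1)$-action defined by a potential, equivariance of the moment map under that action, and the quaternionic description of the normal bundle of the level set.
2. A spectral calculation, which diagonalises $\alpha^*\alpha$, transports its eigenvectors to $\mathbb C^n$, and studies $X^*X$ on their span and on its complement.

The canonical metric can also be characterised by axioms. To pass to that description, [KS, Proposition 2.2] proves a uniqueness theorem, extending an argument of Brylinski [Br]. That proof uses twistor spaces of quaternion-Kähler manifolds.

This note contains three things.

- **A shorter proof of Theorem 1 (§3).** Part 1 is replaced by the fact that the acceleration of a geodesic on a cone is orthogonal to its position vector. Part 2 is replaced by one line. Beyond the definition of the metric, the proof uses no group action, moment map theory or eigenvectors. It treats all classical types and all three complex structures at once.
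- **A quotient-free proof (§4).** It derives the formula directly from the axioms, and so replaces both parts and the twistor argument. The uniqueness statement is known. To our knowledge this proof is new.
- **A closed formula (§5)** for every orbit of type $(3,2^{2k},1^\ell)$ in $\mathfrak{so}(n,\mathbb C)$, which we also believe to be new. In [KS] this case is reduced to a bordered matrix and then worked out for $k\le2$, using the Beauville bundle and, for $k=2$, computer algebra.

The elementary ingredients of §3 are classical, and the contribution there is to show that they suffice. The Hessian criterion for potentials is Swann's [Sw]. For lifts of geodesics see [O]. The relation between the trace norm and factorisations with $\alpha^*\alpha=\beta\beta^*$ is familiar in gauge theory and in optimisation; see for example [D]. We prove each ingredient where it is used.

## 3. Proof of Theorem 1

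**Step 1.** Let $w=(\alpha,\beta)\in Z$ and $X=\alpha\beta$. Since $\beta\beta^*=\alpha^*\alpha$,
$$(\beta^*\beta)^2=\beta^*\alpha^*\alpha\beta=X^*X.$$
So $\beta^*\beta=|X|$, and $\frac12\langle w,w\rangle=2\operatorname{Tr}\beta^*\beta=\rho(X)$. In particular $\rho$ is smooth on $\mathcal O$, because $\psi$ is a surjective submersion.

**Step 2.** Let $\gamma(t)$ be a short minimising geodesic in $\mathcal O$, and let $w(t)$ be a horizontal lift to $Z$. The map $\psi$ preserves the speed of this lift and does not increase the length of any curve. Hence $w(t)$ is a minimising geodesic of $Z$, so $\ddot w$ is normal to $Z$. The position vector $w$ is tangent to $Z$, because $Z$ is invariant under positive scalars. Therefore
$$(\rho\circ\gamma)''=\langle\dot w,\dot w\rangle+\langle w,\ddot w\rangle=g(\dot\gamma,\dot\gamma).$$
This says that $\nabla^2\rho=g$. Since each $L\in\{I,J,K\}$ is parallel and skew-adjoint,
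$$d(d\rho\circ L)(u,v)=\nabla^2\rho(u,Lv)-\nabla^2\rho(v,Lu)=2\omega_L(u,v).\tag{2}$$
This is (1). ∎

The proof of Theorem 1 is complete. Nothing below is needed for it.

## 4. A proof without the quotient

We regard tangent vectors to $\mathcal O$ as matrices in $\mathfrak g$. Call a hyperkähler structure on $\mathcal O$ *compatible* if $I$ is multiplication by $i$ and
$$(\omega_J+i\omega_K)(u,[B,X])=2\operatorname{Tr}(Bu)\qquad(B\in\mathfrak g,\ u\in T_X\mathcal O).\tag{3}$$
This is the Kirillov–Kostant–Souriau form for the pairing $-2\operatorname{Tr}(AB)$. Rescaling the pairing rescales the metric and the potential.

The structure of §1 is compatible. Indeed, the complex symplectic form of $W$, evaluated on $(\dot\alpha,\dot\beta)$ and $(B\alpha,-\beta B)$, equals $2\operatorname{Tr}B(\dot\alpha\beta+\alpha\dot\beta)$.

**Theorem 2.** *Let $\mathcal O$ be as in Theorem 1. Any hyperkähler potential of any compatible $G$-invariant hyperkähler structure on $\mathcal O$ equals $2\|X\|_1$ up to an additive constant.*

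A potential and $I$ determine $g$, and (3) then determines $J$ and $K$. So there is exactly one such structure with a potential. In particular the formula holds for Kronheimer's metric, which satisfies these hypotheses once normalised [Kr, Sw].

*Proof.* Let $f$ be a potential, and put $b(u)=\nabla^2f(u,u)-g(u,u)$. The first equality in (2) holds for any function. Taking $v=-Lu$ in it and using (1) gives $b(Lu)=-b(u)$ for $L=I,J,K$. Since $K=IJ$, this forces $b=0$. Thus $\nabla^2f=g$.

By averaging, we first take $f$ to be $G$-invariant. Put
$$E=\operatorname{grad}f,\qquad T=JE.$$
These are $G$-equivariant maps $\mathcal O\to\mathfrak g$. Since $\nabla E=\mathrm{Id}$, we may add a constant to $f$ so that
$$2f=g(E,E)=g(T,T).$$

**The fields $E$ and $T$.** The one-form $df\circ L=\omega_L(E,\cdot)$ is $G$-invariant and has differential $2\omega_L$. For skew-Hermitian $A\in\mathfrak g$, Cartan's formula therefore gives
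$$d\big(\omega_L(E,[A,X])\big)=2\,\omega_L(\,\cdot\,,[A,X]).\tag{4}$$
By (3), the cases $L=J,K$ say that $\operatorname{Tr}A(E-2X)$ is constant. So $E-2X$ is a constant element of $\mathfrak g$. It is fixed by $G$, hence zero. Thus $E=2X$.

The real part of (3), applied to $Ju$, reads
$$g(u,[B,X])=2\operatorname{Re}\operatorname{Tr}(B\cdot Ju)\qquad(B\in\mathfrak g).\tag{5}$$
For $u=E$ and $B$ skew-Hermitian, the left side vanishes by invariance of $f$. Hence $T$ is Hermitian. Now take $L=I$ and $A=-iP$ in (4), with $P\in\mathfrak g$ Hermitian. Using (5), we get
$$\operatorname{Tr}\big(P\,dT(u)\big)=g(u,[P,X]),\qquad\text{and so}\qquad dT(u)=Ju+(Ju)^*.\tag{6}$$

**An expression for $f$.** Fix $X\in\mathcal O$. Write $X=U|X|$, where $U$ is the partial isometry with $\ker U=\ker X$. Then $U$ is a linear combination of the matrices $Y_m=X(X^*X)^m$ with $m\geq 0$.

Since $X^2=0$, we have $[[X,X^*],Y_m]=2Y_{m+1}$, so $U\in\mathfrak g$. For the same reason $UX=XU=0$. The matrix $h=[U,U^*]\in\mathfrak g$ is the difference of the projections onto the orthogonal subspaces $\operatorname{im}X$ and $\operatorname{im}X^*$. It satisfies $[h,X]=2X=E$. By (5),
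$$f(X)=\tfrac12\,g(E,[h,X])=\operatorname{Tr}(hT).\tag{7}$$

**Upper bound.** Along an integral curve of $T$ we have $\dot X=T$ and, by (6), $\ddot X=-2(X+X^*)$. Differentiating $X^2=0$ twice gives
$$T^2=XX^*+X^*X.$$
The two summands have orthogonal ranges, so $\|T\|_1=2\|X\|_1$. Since $h$ has operator norm one, (7) gives $f(X)\le2\|X\|_1$.

**Lower bound.** Let $v=[U^*-U,X]=[U^*+U,X]$. Since $U^*-U$ is skew-Hermitian, equivariance gives $dT(v)=[U^*-U,T]$. By (6) and (7),
$$g(v,v)=\operatorname{Tr}\big((U^*+U)[U^*-U,T]\big)=2\operatorname{Tr}(hT)=2f(X).$$
Also $v=[U^*,X]$ and $JT=-2X$, so (5) gives
$$g(T,v)=-4\operatorname{Re}\operatorname{Tr}(U^*X)=-4\|X\|_1.$$
The Cauchy–Schwarz inequality now gives $4\|X\|_1\le2f(X)$. Hence $f(X)=2\|X\|_1$.

**Other potentials.** Any other potential differs from $f$ by a function with zero Hessian. Its gradient $V$ is parallel, so the Lie derivative of $V$ along $IE$ is $-IV$. The flow of $IE$ is the holomorphic flow $X\mapsto e^{2it}X$. At time $\pi$ it is the identity, and it sends $V$ to $-V$. So $V=0$. ∎

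## 5. Two further formulas

We use two standard facts about singular values $s_1\ge s_2\ge\cdots$, padded with zeros [HJ].

- If $B$ is obtained from $A$ by deleting one row or one column, then $s_j(A)\ge s_j(B)\ge s_{j+1}(A)$.
- A complex skew-symmetric matrix has $s_{2i-1}=s_{2i}$ for all $i$.

**Theorem 3.** *On the orbit $\mathcal O$ of Jordan type $(3,2^{2k},1^\ell)$ in $\mathfrak{so}(n,\mathbb C)$, the canonical metric has hyperkähler potential*
$$\rho(X)=4\operatorname{Tr}\big(X^*X+|X^2|\big)^{1/2}-2\|X\|_1 .$$

*Proof.* Here the metric is defined as in §1, from a longer diagram [KS96]. The points of $Z$ are maps
$$\alpha_1:\mathbb C\to\mathbb C^{2k+2},\qquad\alpha_2:\mathbb C^{2k+2}\to\mathbb C^n,\qquad\beta_i=\alpha_i^\dagger,$$
where the middle space is symplectic. They satisfy $X=\alpha_2\beta_2\in\mathcal O$ and
$$\beta_1\alpha_1=0,\qquad\alpha_1\beta_1=\beta_2\alpha_2,\qquad\alpha_1\alpha_1^*+\beta_2\beta_2^*=\beta_1^*\beta_1+\alpha_2^*\alpha_2 .$$
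Again $Z$ is a cone, and $\mathcal O$ is its quotient by a group of linear isometries. So Step 2 of §3 shows that $\rho=\sum_i\operatorname{Tr}(\alpha_i^*\alpha_i+\beta_i\beta_i^*)$ is a potential.

We now use the bordering idea of [KS, §5]. Put
$$\alpha=\begin{pmatrix}\alpha_2\\ \beta_1\end{pmatrix},\qquad\beta=\begin{pmatrix}\beta_2&-\alpha_1\end{pmatrix},\qquad x=\alpha_2\alpha_1\in\mathbb C^n.$$
Then $\beta_1\beta_2=x^{\mathsf T}$, and the equations give
$$\alpha^*\alpha=\beta\beta^*,\qquad X^2=xx^{\mathsf T},\qquad M:=\alpha\beta=\begin{pmatrix}X&-x\\x^{\mathsf T}&0\end{pmatrix}.$$
Step 1 of §3 gives $\rho=2\|M\|_1$.

Let $N$ be $M$ without its last column, so that $X$ is $N$ without its last row. Both $M$ and $X$ are skew-symmetric. The two facts above therefore force
$$s_{2i-1}(N)=s_{2i}(M),\qquad s_{2i}(N)=s_{2i}(X).$$
Summing over $i$ gives $2\|N\|_1=\|M\|_1+\|X\|_1$. Finally, $N^*N=X^*X+\bar xx^{\mathsf T}=X^*X+|X^2|$. ∎

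For completeness we recover the cohomogeneity-two formula, by essentially the calculation in [KS]. Let $\kappa=2$ in the orthogonal case and $\kappa=1$ otherwise. Put $c_1=\operatorname{Tr}X^*X$ and $c_2=\operatorname{Tr}\big([X,X^*]^2\big)$.

**Corollary 4** ([KS, Theorem 4.1]). *On the square-zero orbits of rank $2\kappa$, and on the orbit $(3,1^{n-3})$ in $\mathfrak{so}(n,\mathbb C)$,*
$$\rho^2=4\kappa c_1+4\kappa\sqrt{2c_1^2-\kappa c_2}.$$

*Proof.* In the first case the non-zero singular values are $s$ and $t$, each repeated $\kappa$ times. Thus $\rho=2\kappa(s+t)$, $c_1=\kappa(s^2+t^2)$ and $c_2=2\kappa(s^4+t^4)$. The square root equals $2\kappa st$, and the formula follows.

In the second case $M$ and $X$ are skew-symmetric of rank two. Hence
$$\rho^2=8\operatorname{Tr}M^*M=8c_1+16\,x^*x,\qquad c_2=2\operatorname{Tr}\big((X^*X)^2\big)-2(x^*x)^2=c_1^2-2(x^*x)^2 .$$
The square root equals $2x^*x$, and the formula follows. ∎
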